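\documentclass{article}
\usepackage{amsmath,amssymb}

\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\eps}{\varepsilon}

\newtheorem{theo}{\sc{Theorem}}[section]
\newtheorem{lemm}[theo]{\sc{Lemma}}
\newtheorem{cor}[theo]{\sc{Corollary}}

\begin{document}

\title{A Short Proof of the Scaling Laws for Decaying Burgers Turbulence}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\noindent
\textbf{Abstract.}\ For space-periodic solutions of
$$
u_t+f'(u)u_x=\nu u_{xx},
$$
with a strongly convex flux $f$ and a small viscosity $\nu$, Boritchev found the exact orders of the time-averaged Sobolev norms, structure functions and energy spectrum. We give a short, self-contained proof of these results.

The main step is the lower bound for the second structure function. The second derivative of this function is twice the autocorrelation of $u_x$. This autocorrelation is of order $\nu^{-1}$ on an interval of length of order $\nu$, and by Oleinik's inequality it is bounded from below everywhere. Two integrations give the required bound in the dissipation and inertial ranges together. There is no need to select typical times or to locate a shock. The proof also covers the norms $W^{m,1}$, $m\geq2$, for which the original upper bounds were not sharp.

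\section{Introduction}

\subsection{Setting}

Let $u(t,x)$ solve the generalised Burgers equation
\begin{equation}\label{B}
u_t+(f(u))_x=\nu u_{xx},\qquad t\geq0,\quad x\in S^1=\R/\Z,
\end{equation}
where $0<\nu\leq1$, $f$ is smooth and $f''\geq\sigma>0$. The initial condition $u_0$ is smooth, has zero mean and does not vanish identically. Its size and its steepness are measured by
$$
D=\max\big(|u_0|_{L_1}^{-1},\ |u_0'|_{L_\infty}\big).
$$

When $\nu$ is small, the graph of $u(t,\cdot)$ at times of order one consists of gently increasing ramps, separated by cliffs of width about $\nu$. From this picture Aurell, Frisch, Lutsko and Vergassola \cite{AFLV} derived, at a physical level of rigour, that the $p$-th moment of $|u(x+\ell)-u(x)|$ is of order $\ell^{\min(1,p)}$ for $\nu\ll\ell\ll1$. Boritchev \cite{Bor} proved this law, its counterpart for $\ell\lesssim\nu$ and the spectral law $k^{-2}$, with constants depending on $u_0$ only through $D$.

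\subsection{Burgers equation and turbulence}

The difficulty in these laws lies in the lower bounds. The energy balance shows that the time average of $\nu\int u_x^2$ is of order one. This is information about the scale $\nu$, and it has to be carried to all larger scales.

We do this through the autocorrelation of the gradient. Since $u_x\leq D$ and $\int u_x=0$, for every $r$ we have
\begin{equation}\label{pos}
\int_{S^1}u_x(x)\,u_x(x+r)\,dx+D^2=\int_{S^1}\big(D-u_x(x)\big)\big(D-u_x(x+r)\big)\,dx\geq0.
\end{equation}
So the autocorrelation has no deep troughs which could cancel its tall peak at $r=0$. This gives the law for $p=2$ (Lemma~\ref{key}). The other exponents follow from H\"older's inequality.

\subsection{Plan of the paper}

Section~\ref{nota} fixes the notation. Earlier proofs are discussed in Section~\ref{art}, and the results are listed in Section~\ref{main}. Sections~\ref{sob}, \ref{small} and \ref{inv} treat the Sobolev norms, the small-scale quantities and the inviscid limit, respectively.

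\section{Notation and setup}\label{nota}

We write $|v|_p$ for the norm in $L_p(S^1)$, $v^{(m)}$ for the $m$-th derivative in $x$, and $v^+=\max(v,0)$. We set
$$
|v|_{m,p}=|v^{(m)}|_p,\qquad \gamma=\gamma(m,p)=\max(0,\,m-1/p).
$$
Positive constants $c,C$, and those implicit in $\lesssim$, $\gtrsim$ and $\sim$, depend on $f$, on $D$ and on any parameters written above the sign. They never depend on $\nu$.

Equation (\ref{B}) has a unique smooth solution, and its mean stays zero \cite{KL}. We use the maximum principle in the following form. If $z$ is smooth on $[0,T]\times S^1$, $z(0,\cdot)\leq0$ and $z_t+b_1z_x+b_0z\leq\nu z_{xx}$ with bounded $b_0,b_1$, then $z\leq0$.

Let $\tilde C=\tilde C(f,D)$ be any constant such that $\nu|u_x(t)|_2^2\leq\tilde C$ for all $t$ and $\nu$. Lemma~\ref{first} provides one. We average over the same time interval as \cite{Bor}:
$$
T_1=\frac1{4D^2\tilde C},\qquad T_2=\max\Big(\frac32T_1,\ \frac{2D}\sigma\Big),\qquad
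\{A\}=\frac1{T_2-T_1}\int_{T_1}^{T_2}A(t)\,dt.
$$
Put $\delta_\ell u(x)=u(x+\ell)-u(x)$. The \textit{structure functions} and the \textit{flatness} are
$$
S_p(\ell)=\Big\{\int_{S^1}|\delta_\ell u|^p\,dx\Big\}\quad(p>0),\qquad S_0=1,\qquad F=S_4/S_2^2.
$$
Given $M\geq2$ and $k\geq1$, the \textit{energy spectrum} $E(k)$ is the arithmetic mean of $\{|\hat u(n)|^2\}$ over the integers $n$ with $k/M\leq|n|\leq Mk$.

The \textit{dissipation range} and the \textit{inertial range} are
$$
J_1=(0,C_1\nu],\qquad J_2=(C_1\nu,C_2].
$$
Here $C_1>0$ is arbitrary, and $C_2$ is any number in $(0,\ell_0]$, where $\ell_0=\ell_0(f,D)$ comes from Lemma~\ref{key}. In statements about these ranges we assume that $\nu\leq\nu_0$, where $\nu_0\leq1$ and $C_1\nu_0<C_2$, and we let the constants depend on $C_1$. This includes the choice of \cite{Bor}, namely $C_1=K^{-2}/4$, $C_2=K^{-4}/20$ and $\nu_0=K^{-2}/6$ with $K=K(f,D)$ large.

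\section{State of the art}\label{art}

The one-sided bound on $u_x$ is due to Oleinik \cite{Ole}. Biryuk \cite{Bir}, developing ideas of Kuksin, obtained two-sided bounds for the $H^m$ norms. The theorems proved below are those of Boritchev \cite{Bor}; see \cite{BorW} for the white-forced equation.

The proof in \cite{Bor} first estimates Sobolev norms by energy inequalities and Gagliardo--Nirenberg interpolation. It then constructs a set of times, of measure bounded from below, on which several norms all have their typical size. At each such time it finds a cliff and measures its contribution to $S_p$, separately for $J_1$ and $J_2$. As far as we know, the later accounts \cite{BorS,BK,Kuk} keep this scheme.

Another approach to increments uses dynamical identities of K\'arm\'an--Howarth--Monin type. These give upper bounds in \cite{GJO} (see also \cite{Dri}). Gao and Kuksin \cite{GK} use them to find the third moment for stationary solutions of the stochastic equation with $f(u)=u^2/2$. We need no such identity.

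Several of our steps are borrowed. The energy argument of Lemma~\ref{energy}, the use of positive increments for $p<1$ and the passage from $S_2$ to the spectrum follow \cite{Bor}. The maximum principle for the flux in Lemma~\ref{first} is the classical bound on the time derivative for a viscous Hamilton--Jacobi equation. Estimating derivatives by Duhamel's formula, as in Lemma~\ref{upper}, is standard in the theory of vanishing viscosity; see \cite{BB}. Formula (\ref{taylor}) is familiar from Taylor's theory of diffusion \cite{Tay}.

Our contribution is to combine (\ref{taylor}) with (\ref{pos}), an argument we have not found in the literature. This replaces both the selection of times and the analysis of cliffs. In addition, one elementary statement, Lemma~\ref{holder}, passes from $p=2$ to all $p\geq1$ for derivatives and increments alike, so the Gagliardo--Nirenberg inequalities are not used.

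\section{Main results}\label{main}

Theorem~\ref{thsob} states that for all $m\geq0$, $p\in[1,\infty]$ and $\alpha>0$,
$$
\{|u|_{m,p}^\alpha\}^{1/\alpha}\overset{m,\alpha}{\sim}\nu^{-\gamma},
$$
and that the upper bound holds without averaging. In \cite{Bor} the upper bound for $m\geq2$, $p=1$ loses an arbitrarily small power of $\nu$.

Theorem~\ref{thstr} describes the structure functions by a single formula, valid for $0<\nu\leq1$, $0<\ell\leq\ell_0$ and $p\geq0$:
$$
S_p(\ell)\overset{p}{\sim}\ell^p\,(\ell+\nu)^{-(p-1)^+}.
$$
Its restrictions to $J_1$ and $J_2$ are the two laws of \cite{Bor}. Theorem~\ref{thspec} gives $E(k)\sim k^{-2}$ for $k^{-1}\in J_2$. By Theorem~\ref{thinv}, the laws of the inertial range persist when $\nu=0$.

\section{Estimates for Sobolev norms}\label{sob}

We start with two applications of the maximum principle.

\begin{lemm}\label{first}
Let $y(t)=(D^{-1}+\sigma t)^{-1}$, so that $y\leq\min(D,(\sigma t)^{-1})$. For $t\geq0$,
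$$
u_x\leq y,\qquad |u|_\infty\leq y,\qquad |u_x|_1\leq2y,\qquad |u_x|_\infty\lesssim\nu^{-1}.
$$
In particular, $\nu|u_x|_2^2\leq\nu|u_x|_\infty|u_x|_1\lesssim1$.
\end{lemm}

\textbf{Proof.} The function $z=u_x-y$ is nonpositive at $t=0$. Differentiating (\ref{B}) in $x$ gives
$$
z_t+f'(u)z_x+f''(u)(u_x+y)z-\nu z_{xx}=(\sigma-f''(u))y^2\leq0.
$$
Hence $u_x\leq y$. As $u$ and $u_x$ have zero mean, $|u|_\infty\leq\int u_x^+\leq y$ and $|u_x|_1=2\int u_x^+\leq2y$.

The flux $w=f(u)-\nu u_x$ satisfies $u_t=-w_x$, and therefore
$$
w_t=f'(u)u_t-\nu u_{tx}=-f'(u)w_x+\nu w_{xx}.
$$
So $|w(t)|_\infty\leq|w(0)|_\infty$. It follows that $\nu|u_x|_\infty\leq2\max_{[-D,D]}|f|+D$. $\square$

\medskip
Higher derivatives are controlled by the smoothing of the heat flow over a time of order $\nu$.

\begin{lemm}\label{upper}
Let $\mu=\mu(t)=\min(t,\nu)$. For $m\geq0$, $p\in[1,\infty]$ and $t>0$,
$$
|u(t)|_{m,p}\overset{m}{\lesssim}\mu^{-\gamma}.
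$$
In particular, $|u(t)|_{m,p}\overset{m}{\lesssim}\nu^{-\gamma}$ for $t\geq T_1$.
\end{lemm}

\textbf{Proof.} For $m=0,1$, use Lemma~\ref{first} and $|v|_p\leq|v|_1^{1/p}|v|_\infty^{1-1/p}$. Let $m\geq2$, and assume the result for all lower orders and all $p$. Constants in this proof depend on $m$.

By the chain rule, $(f(u))^{(m)}-f'(u)u^{(m)}$ is a finite sum of terms
$$
f^{(j)}(u)\,u^{(k_1)}\cdots u^{(k_j)},\qquad 1\leq k_i<m,\qquad k_1+\dots+k_j=m.
$$
Estimating $u^{(k_1)}$ in $L_p$ and the other factors in $L_\infty$, we get
\begin{equation}\label{chain}
|(f(u))^{(m)}|_p\leq C\big(|u|_{m,p}+\mu^{-\gamma}\big).
\end{equation}
Let $P_s=\partial_xe^{\nu s\partial_x^2}$. This is convolution on $\R$ with the derivative of a Gaussian, so its norm on $L_p(S^1)$ is at most $(\nu s)^{-1/2}$. For $0<h<t$, Duhamel's formula reads
$$
u^{(m)}(t)=P_h\,u^{(m-1)}(t-h)-\int_0^hP_s\,(f(u))^{(m)}(t-s)\,ds.
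$$
Fix $T>0$ and put $X=\sup_{0<t\leq T}\mu(t)^\gamma|u(t)|_{m,p}$, which is finite since $u$ is smooth. Take $h=\theta\mu(t)$ with $0<\theta\leq1/2$, so that $\mu(t-s)\geq\mu(t)/2$ for $s\leq h$. By the induction hypothesis and (\ref{chain}), for $t\leq T$,
$$
|u(t)|_{m,p}\leq C(\nu h)^{-1/2}\mu^{1-\gamma}+C(h/\nu)^{1/2}(X+1)\mu^{-\gamma}.
$$
Since $\nu h\geq\theta\mu^2$ and $h/\nu\leq\theta$, this yields
$$
X\leq C\theta^{-1/2}+C\theta^{1/2}(X+1).
$$
Choosing $\theta$ with $C\theta^{1/2}\leq1/2$, we bound $X$ independently of $T$, $p$ and $\nu$. The last assertion holds because $\mu\geq\min(T_1,1)\,\nu$ for $t\geq T_1$. $\square$

\medskip
The lower bounds originate in the energy balance.

\begin{lemm}\label{energy}
With $\eps=\big(8D^2(T_2-T_1)\big)^{-1}$, we have
\begin{equation}\label{diss}
\{|u_x|_2^2\}\geq\eps/\nu.
\end{equation}
Moreover, $\{|u|_2^2\}\gtrsim1$, and $\{|u|_{m,2}^2\}\overset{m}{\gtrsim}\nu^{1-2m}$ for $m\geq1$.
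\end{lemm}

\textbf{Proof.} Multiplying (\ref{B}) by $u$ and integrating gives $\frac d{dt}|u|_2^2=-2\nu|u_x|_2^2$. Hence $|u(t)|_2^2\geq D^{-2}-2\tilde Ct$. This is at least $D^{-2}/4$ on $[T_1,3T_1/2]$, so $\{|u|_2^2\}\gtrsim1$. At $t=T_1$ it is $D^{-2}/2$, while $|u(T_2)|_2^2\leq D^{-2}/4$ by Lemma~\ref{first}. Thus $2\nu(T_2-T_1)\{|u_x|_2^2\}\geq D^{-2}/4$, which is (\ref{diss}).

Next, Lemma~\ref{first} gives
\begin{equation}\label{four}
|2\pi n\,\hat u(n)|\leq|u_x|_1\leq2D.
\end{equation}
Splitting Parseval's sum at $|n|=N$, for any real $N>0$ we obtain
$$
|u_x|_2^2\leq8D^2N+N^{2-2m}|u|_{m,2}^2.
$$
Take $N=\eps/(16D^2\nu)$, average in time and use (\ref{diss}). $\square$

\medskip
The next lemma says that a function of height $H$, concentrated on a set of size $L$, has the expected norms.

\begin{lemm}\label{holder}
Let $g$ be continuous on $[T_1,T_2]\times S^1$, and let $H,L>0$. Assume that
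$$
|g(t)|_\infty\lesssim H\quad\text{and}\quad|g(t)|_1\lesssim HL\quad\text{for all }t,\qquad\{|g|_2^2\}\gtrsim H^2L.
$$
Then $\{|g|_p^\alpha\}^{1/\alpha}\sim HL^{1/p}$ for $p\in[1,\infty]$ and $\alpha>0$. The constants depend only on $\alpha$ and on those in the assumptions.
\end{lemm}

\textbf{Proof.} For all $q\in[1,\infty]$ we have $|g|_q\leq|g|_1^{1/q}|g|_\infty^{1-1/q}\lesssim HL^{1/q}$. So $Y(t)=|g(t)|_p/(HL^{1/p})$ is at most $C$. If $1/p+1/q=1$, then
$$
|g|_2^2\leq|g|_p|g|_q\lesssim H^2L\,Y,
$$
whence $\{Y\}\geq c$. Finally, $\{Y^\alpha\}\geq\{Y\}^\alpha$ if $\alpha\geq1$, and $\{Y^\alpha\}\geq C^{\alpha-1}\{Y\}$ if $\alpha<1$. $\square$

\begin{theo}\label{thsob}
For $m\geq0$, $p\in[1,\infty]$ and $\alpha>0$,
$$
\{|u|_{m,p}^\alpha\}^{1/\alpha}\overset{m,\alpha}{\sim}\nu^{-\gamma}.
$$
For each $t>0$ we also have $|u(t)|_{m,p}\overset{m}{\lesssim}\max(t^{-\gamma},\nu^{-\gamma})$.
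\end{theo}

\textbf{Proof.} The second assertion is Lemma~\ref{upper}. For the first, apply Lemma~\ref{holder} to $g=u^{(m)}$, with $H=L=1$ if $m=0$, and with $H=\nu^{-m}$, $L=\nu$ if $m\geq1$. Its assumptions hold by Lemmas~\ref{upper} and \ref{energy}. $\square$

\section{Estimates for small-scale quantities}\label{small}

We come to the main step. It uses only Lemma~\ref{first}, the case $m=2$ of Lemma~\ref{upper}, and (\ref{diss}).

\begin{lemm}\label{key}
There is $\ell_0=\ell_0(f,D)\in(0,1/2]$ such that
$$
S_2(\ell)\gtrsim\frac{\ell^2}{\ell+\nu},\qquad0<\ell\leq\ell_0.
$$
\end{lemm}

\textbf{Proof.} Consider the even function
$$
R(r)=\Big\{\int_{S^1}u_x(t,x)\,u_x(t,x+r)\,dx\Big\}.
$$
Squaring $\delta_\ell u(x)=\int_0^\ell u_x(x+s)\,ds$ and averaging, we find
\begin{equation}\label{taylor}
S_2(\ell)=\int_0^\ell\!\!\int_0^\ell R(s-s')\,ds\,ds'=2\int_0^\ell(\ell-r)R(r)\,dr.
\end{equation}
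By (\ref{pos}), $R\geq-D^2$ everywhere. Also $R(0)\geq\eps/\nu$ by (\ref{diss}), and
$$
|R'|\leq\{|u_x|_\infty|u_{xx}|_1\}\lesssim\nu^{-2}
$$
by Lemma~\ref{upper}. Hence there is $a=a(f,D)>0$ such that $R\geq\eps/(2\nu)$ on $[0,a\nu]$.

If $\ell\leq a\nu$, then (\ref{taylor}) gives $S_2(\ell)\geq\eps\ell^2/(2\nu)$. If $\ell>a\nu$, it gives
$$
S_2(\ell)\geq\frac\eps\nu\int_0^{a\nu}(\ell-r)\,dr-D^2\ell^2\geq\frac{\eps a}2\,\ell-D^2\ell^2\geq\frac{\eps a}4\,\ell,
$$
provided that $\ell\leq\ell_0:=\min\big(1/2,\ \eps a/(4D^2)\big)$. $\square$

\begin{theo}\label{thstr}
For $0<\nu\leq1$, $0<\ell\leq\ell_0$ and $p\geq0$,
\begin{equation}\label{law}
S_p(\ell)\overset{p}{\sim}\ell^p\,(\ell+\nu)^{-(p-1)^+}.
\end{equation}
The upper bound holds for all $\ell\in(0,1]$ and without time-averaging. In particular,
$$
S_p(\ell)\overset{p}{\sim}
\begin{cases}
\ell^p,&0\leq p\leq1,\quad\ell\in J_1\cup J_2,\\
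\ell^p\nu^{-(p-1)},&p\geq1,\quad\ell\in J_1,\\
\ell,&p\geq1,\quad\ell\in J_2.
\end{cases}
$$
\end{theo}

\textbf{Proof.} Let $g=\delta_\ell u$. For all $t$ and $\ell$, Lemma~\ref{first} gives
$$
|g|_1\leq\ell|u_x|_1\leq2D\ell,\qquad
|g|_\infty\leq\min\big(2|u|_\infty,\ \ell|u_x|_\infty\big)\lesssim\frac\ell{\ell+\nu}.
$$
The upper bound follows, since $\int|g|^p$ is at most $|g|_1|g|_\infty^{p-1}$ for $p\geq1$ and at most $|g|_1^p$ for $0<p<1$.

Now let $\ell\leq\ell_0$. By Lemma~\ref{key}, we may apply Lemma~\ref{holder} with $H=\ell/(\ell+\nu)$, $L=\ell+\nu$ and $\alpha=p$. This gives $S_p(\ell)\overset{p}{\sim}H^pL$ for $p\geq1$, which is (\ref{law}).

For $0<p<1$, note that $g^+\leq D\ell$ and $\int g^+=|g|_1/2$. Therefore
$$
S_p(\ell)\geq(D\ell)^{p-1}\Big\{\int_{S^1}g^+\Big\}=\frac12(D\ell)^{p-1}S_1(\ell)\overset{p}{\gtrsim}\ell^p.
$$
The case $p=0$ is trivial. Finally, $\ell+\nu\sim\nu$ on $J_1$ and $\ell+\nu\sim\ell$ on $J_2$. $\square$

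\begin{cor}
For $\ell\in J_2$ we have $F(\ell)\sim\ell^{-1}$.
\end{cor}

\begin{theo}\label{thspec}
There is $M=M(f,D,C_1)$ such that $E(k)\sim k^{-2}$ whenever $k^{-1}\in J_2$.
\end{theo}

\textbf{Proof.} Put $e_n=\{|\hat u(n)|^2\}$. By (\ref{four}), $e_n\leq D^2/(\pi n)^2$ for $n\neq0$. This gives the upper bound for any fixed $M$. By Parseval's identity,
$$
S_2(1/k)=4\sum_{n\neq0}\sin^2(\pi n/k)\,e_n.
$$
Each term with $|n|<k/M$ is at most $Ck^{-2}$, and each term with $|n|>Mk$ is at most $Cn^{-2}$. Together these terms contribute at most $C/(Mk)$, with $C$ independent of $M$. On the other hand, $S_2(1/k)\geq c/k$ by Lemma~\ref{key}. For $M\geq\max(2,2C/c)$ we conclude that
$$
4\sum_{k/M\leq|n|\leq Mk}e_n\geq\frac c{2k}.
$$
This sum has at most $2Mk$ terms, so $E(k)\gtrsim k^{-2}$. $\square$

\medskip
Beyond the inertial range the spectrum decays faster than any power. Indeed, Lemma~\ref{upper} with $p=1$ gives $e_n\overset{m}{\lesssim}\nu^2(\nu|n|)^{-2m}$ for all $m\geq1$ and $n\neq0$.

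\section{Estimates for small-scale quantities in the inviscid limit}\label{inv}

Let $u^0$ be the entropy solution of $u_t+(f(u))_x=0$ with initial condition $u_0$. We use the classical fact that $u(t)\to u^0(t)$ in $L_1(S^1)$ as $\nu\to0$, for every $t\geq0$ \cite{Kru}. Define $S_p^0$, $F^0$ and $E^0$ from $u^0$ as in Section~\ref{nota}, with the same $T_1$, $T_2$ and $M$.

\begin{theo}\label{thinv}
For $0<\ell\leq\ell_0$, $p\geq0$ and $k\geq\ell_0^{-1}$,
$$
S_p^0(\ell)\overset{p}{\sim}\ell^{\min(1,p)},\qquad F^0(\ell)\sim\ell^{-1},\qquad E^0(k)\sim k^{-2}.
$$
\end{theo}

\textbf{Proof.} Take $C_2=\ell_0$ and fix $\ell$, $p$ and $k$. Then $\ell$ and $k^{-1}$ belong to $J_2$ for all small $\nu$. Since $|u|\leq D$, and $T_1$, $T_2$, $M$ do not depend on $\nu$, bounded convergence gives $S_p(\ell)\to S_p^0(\ell)$ and $E(k)\to E^0(k)$. It remains to let $\nu\to0$ in Theorems~\ref{thstr} and \ref{thspec}. $\square$

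\end{document}
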